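\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cM{{\mathcal M}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\lpi{\underline{\pi}}

\begin{document}

\title{Where the middle layers stop being optimal in forbidden subposet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bukh, and Griggs and Lu, conjectured that consecutive middle layers of the Boolean lattice form an asymptotically largest $P$-free family. The conjecture has counterexamples, but it is a theorem for trees, for harps with strings of distinct lengths, and for most complete three-level posets $K_{r,s,t}$. We locate the boundary of its validity in these three directions. For $K_{r,s,t}$, the known theorem leaves open $\Theta(S/\sqrt{\log S})$ values $s\le S$. We show that the conjecture is false for all but $\exp(O((\log\log S)^2))$ of them. For a graded poset of height $h$ with a least element, we prove that $h-1$ layers are asymptotically optimal if and only if the Hasse diagram is a tree. For long subdivisions of series--parallel networks, we prove that the conjecture holds if and only if the longest chain is unique. All our counterexamples come from one elementary construction, which modifies a union of layers near the boundaries of randomly placed Hamming balls.
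\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, $2^{[n]}$ for its power set, and $M_n=\binom{n}{\lfloor n/2\rfloor}$. A \emph{layer} consists of all subsets of $[n]$ of one size. For $A\subseteq B$, the \emph{interval} $[A,B]=\{X:A\subseteq X\subseteq B\}$ has \emph{dimension} $|B\setminus A|$. The \emph{height} $h(P)$ of a finite poset $P$ is the number of elements in a longest chain. Logarithms are to base $2$.

\vskip0.2truecm

By Sperner's theorem \cite{S}, no antichain in $2^{[n]}$ is larger than the middle layer. Erd\H os \cite{E} extended this to families with no chain of $h$ sets, for which the $h-1$ middle layers are optimal. Katona and Tarj\'an \cite{KT} asked the same question for an arbitrary poset $P$. A \emph{copy} of $P$ in $\cF\subseteq 2^{[n]}$ is a collection of distinct sets $F_x\in\cF$, $x\in P$, with $F_x\subset F_y$ whenever $x<y$. It is \emph{induced} if there are no other inclusions among these sets. The largest size of a family with no copy of $P$ (a \emph{$P$-free} family) is denoted by $La(n,P)$. The corresponding number for induced copies is $La^*(n,P)\ge La(n,P)$.

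Let $e(P)$ be the largest integer $e$ such that any $e$ consecutive layers of any Boolean lattice are $P$-free, and put
\[
\lpi(P)=\liminf_{n\to\infty}\frac{La(n,P)}{M_n}.
\]
Then $\lpi(P)\ge e(P)\ge h(P)-1$. Much of the work in this area has been guided by the following statement.

\begin{conjecture}[Bukh \cite{B}, Griggs and Lu \cite{GL}]\label{conj:main}
For every finite poset $P$ we have $La(n,P)=(e(P)+o(1))M_n$.
\end{conjecture}

We recall three of the main results in its favour.

\begin{theorem}[Bukh \cite{B}]\label{thm:bukh}
If the Hasse diagram of $T$ is a tree, then $La(n,T)=(h(T)-1+O(1/n))M_n$.
\end{theorem}

Boehnlein and Jiang \cite{BJ} proved that $La^*(n,T)=(h(T)-1+o(1))M_n$ as well. A \emph{harp} is obtained from several chains, its \emph{strings}, by identifying all their least elements and all their greatest elements.

\begin{theorem}[Griggs, Li, Lu \cite{GLL}]\label{thm:harp}
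If the strings of a harp $H$ have $\ell_1>\ell_2>\dots>\ell_q\ge3$ elements, then $La(n,H)=(\ell_1-1+o(1))M_n$.
\end{theorem}

The poset $K_{r,s,t}$ consists of three antichains of sizes $r,s,t$, with every element below all elements of the later antichains. Let $f\in\{0,1,2\}$ count how many of the two numbers $r,t$ exceed $1$. For $s-f\ge2$ put
\begin{equation}\label{eq:mj}
m=\lceil\log(s-f+2)\rceil,\qquad j=s-f+1-2^m+\binom{m}{\lfloor m/2\rfloor}.
\end{equation}

\begin{theorem}[Griggs, Li, Lu \cite{GLL} for $r=t=1$; Patk\'os \cite{P}]\label{thm:pat}
If $j\le0$, then $e(K_{r,s,t})=m+f$ and $La(n,K_{r,s,t})=(m+f+o(1))M_n$.
\end{theorem}

For each $m$ this leaves a gap, namely $1\le j\le\binom{m}{\lfloor m/2\rfloor}-1$. The first gap contains the diamond $K_{1,2,1}$.

Conjecture~\ref{conj:main} is now known to be false in general. Ellis, Ivan and Leader \cite{EIL} disproved it for Boolean lattices of dimension at least $4$, using bases of vector spaces to build dense daisy-free layers. Gerbner and Patk\'os gave a counterexample of height two (see \cite{T}). Tompkins \cite{T}, also by linear algebra, showed that $\lpi(K_{1,2,1})>2.1479$.

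It is therefore natural to ask for which posets the middle layers are optimal. In particular, do the three theorems above stop where they do because of their proofs, or because the statement becomes false? We show that it is essentially the latter.

\vskip0.2truecm

We begin with complete three-level posets.

\begin{theorem}\label{thm:three}
There is an absolute constant $C$ with the following property. If $s-f\ge2$ and the numbers in \eqref{eq:mj} satisfy $j\ge m^{C\log m}$, then
\[
\lpi(K_{r,s,t})>m+f\ge e(K_{r,s,t}).
\]
\end{theorem}

A gap has $\Theta(s/\sqrt{\log s})$ values, while $m^{C\log m}=\exp(O((\log\log s)^2))$. So, for fixed $r$ and $t$, Theorems~\ref{thm:pat} and~\ref{thm:three} decide Conjecture~\ref{conj:main} for all but $\exp(O((\log\log S)^2))$ values $s\le S$. For comparison, the daisy-free layer of \cite{EIL} meets the middle of some $m$-dimensional intervals in a constant proportion of its sets. Inserting it between full layers therefore reaches only values of $j$ of order $\binom{m}{\lfloor m/2\rfloor}$.

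Next we prove a converse to Bukh's theorem. A poset is \emph{graded} if all its maximal chains have the same size. The \emph{rank} of an element is then its position in a maximal chain through it.

\begin{theorem}\label{thm:graded}
For every $h$ there is $c_h>0$ with the following property. Let $P$ be a graded poset of height $h$. If some cycle in the Hasse diagram of $P$ has a unique vertex of largest rank, or a unique vertex of smallest rank, then $\lpi(P)\ge h-1+c_h$.
\end{theorem}

Call a graded poset \emph{planar} if its Hasse diagram can be drawn with the elements of rank $i$ on the horizontal line at height $i$, and with non-crossing segments as edges.

\begin{corollary}\label{cor:tree}
Let $P$ be a connected graded poset of height $h$ that has a least element, has a greatest element, or is planar. Then $La(n,P)=(h-1+o(1))M_n$ if and only if the Hasse diagram of $P$ is a tree. The same holds for $La^*(n,P)$.
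\end{corollary}

Thus, among such posets that can be embedded in $h$ consecutive layers, Conjecture~\ref{conj:main} holds for the trees and for no others.

For harps we work in a larger class. A \emph{series--parallel network} is built from single directed edges by two operations. In a series composition, the sink of one network is identified with the source of another. In a parallel composition, the two sources are identified and the two sinks are identified. Take such a network with $q$ edges, replace every edge by a directed path with at least $4q^2$ edges, and order the vertices by reachability. The paths may have different lengths. We call the result a \emph{long series--parallel poset}. Every harp whose strings are long compared with their number is an example.

\begin{theorem}\label{thm:sp}
A long series--parallel poset $P$ satisfies Conjecture~\ref{conj:main} if and only if it has a unique longest chain.
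\end{theorem}

All our counterexamples come from one construction. Given $A\subseteq[n]$ and integers $u_0,v_0$, define the \emph{type} of a set $X$ with respect to $A$ to be
\[
(u,v)=\bigl(|A\setminus X|-u_0,\ |X\setminus A|-v_0\bigr).
\]
Sets with the same value of $v-u$ form a layer. Sets with the same value of $u+v$ form a Hamming sphere around $A$.

Let $L\subseteq\Z\setminus\{0\}$ and $D\subseteq\{(u,v)\in\Z^2:v-u\in L\}$ be finite. An \emph{$(L,D)$-model} is a family obtained, for some $n,A,u_0,v_0$, as follows: take the layers with $v-u\in L$, remove the sets whose type is in $D$, and add the sets of type $(0,0)$. We call $D$ \emph{light} if there are real numbers $\alpha,\beta>1$ with
\[
\sum_{(u,v)\in D}\alpha^u\beta^v<1 .
\]

\begin{theorem}\label{thm:general}
Let $P$ be a connected poset and let $D$ be light. If every $(L,D)$-model is $P$-free, then $\lpi(P)>|L|$. The analogous statement holds for induced copies and $La^*(n,P)$.
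\end{theorem}

As an illustration, take $L=\{-1,1\}$ and $D=\{(-1,0),(0,-1)\}$, which is light with $\alpha=\beta=3$. Suppose that two sets of type $(0,0)$ differ by a single exchange. If the exchange takes place inside $A$, their union has type $(-1,0)$. If it takes place outside $A$, their intersection has type $(0,-1)$. So the models contain no diamond. This recovers $\lpi(K_{1,2,1})>2$ without any algebra, although with a smaller constant than in \cite{T}.

The idea of adding sets to a missing layer, and paying with rarer sets from the other layers, is that of Tompkins \cite{T}. The new point is to do this near Hamming spheres. The relative frequencies of the types can then be tuned freely, and the local structure is simple enough to be analysed across any number of layers. The use of exponentially many random centres resembles Talagrand's random monotone functions \cite{Tal}.

Our results have limits. We do not determine $\lpi(P)$ for any poset on which the conjecture fails. The cases $1\le j<m^{C\log m}$ of $K_{r,s,t}$ are not settled in general, and we prove nothing new for posets of height two.

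Section~\ref{sec:lemmas} contains the random construction, a counting lemma for Hamming balls, and two facts about Lubell functions. The theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminary definitions and lemmas}\label{sec:lemmas}

Put $k=\lfloor n/2\rfloor$, and call $|X|-k$ the \emph{level} of $X$. If $|A|=k+u_0-v_0$, then a set of type $(u,v)$ has level $v-u$.

A single model changes only an exponentially small part of the layers. Our first lemma places many models at random, so that they affect a positive proportion of the sets while their added parts stay apart.

\begin{lemma}\label{lem:balls}
Let $L$ and $D$ be as above, with $D$ light, and let $R$ be a positive integer. There is $c>0$ such that, for all large $n$, one can find integers $u_0,v_0$, a family $\cA$ of sets of size $k+u_0-v_0$, called centres, and a family $\cF=\cB\cup\cM\subseteq2^{[n]}$ with $|\cF|\ge(|L|+c)M_n$ and the following properties.
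\begin{enumerate}
\item[(a)] Every set in $\cB$ has its level in $L$, and its type with respect to any centre is not in $D$.
\item[(b)] Every $X\in\cM$ has type $(0,0)$ with respect to a centre $A(X)$. In particular, $X$ has level $0$.
\item[(c)] If $X,X'\in\cM$ and $|X\setminus X'|\le R$, then $A(X)=A(X')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha,\beta>1$ with $\theta:=\sum_{(u,v)\in D}\alpha^u\beta^v<1$, and put
\[
\sigma=\frac{\beta-1}{\alpha\beta-1},\qquad \tau=\frac{\alpha-1}{\alpha\beta-1}.
\]
Then $0<\sigma,\tau<1$, $(1-\tau)/\sigma=\alpha$ and $(1-\sigma)/\tau=\beta$. Let $u_0=\lfloor\sigma n/2\rfloor$ and $v_0=\lfloor\tau n/2\rfloor$.

Fix a set $X$ of level $v-u$. The number of sets $A$ with respect to which $X$ has type $(u,v)$ is
\[
N(u,v)=\binom{k+v-u}{v_0+v}\binom{n-k+u-v}{u_0+u},
\]
and all these sets have size $k+u_0-v_0$. For fixed $i$ we have $(z+i)!/z!\sim z^i$ as $z\to\infty$. Hence, for fixed $u$ and $v$,
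\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{N(u,v)}{N(0,0)}=\frac{(1-\tau)^u}{\tau^{v}}\cdot\frac{(1-\sigma)^v}{\sigma^{u}}=\alpha^u\beta^v .
\end{equation}

Let $W=\sum_{u=-R}^R(\alpha\beta)^u$ and $\delta=(1-\theta)/(2W)$. Make each set of size $k+u_0-v_0$ a centre independently with probability $p=\delta/N(0,0)$. Let $\cB$ consist of all sets satisfying the conditions in (a).

Say that a centre is \emph{close} to a set $X$ of level $0$ if $X$ has type $(u,u)$ with respect to it for some $|u|\le R$. Let $\cM$ consist of the sets $X$ of level $0$ that have exactly one close centre $A(X)$, and have type $(0,0)$ with respect to it. Then (a) and (b) hold.

For (c), note that $|X\setminus X'|=|X'\setminus X|\le R$. So $|A\setminus X|$ and $|A\setminus X'|$ differ by at most $R$ for every set $A$. Thus $A(X')$ is close to $X$, and it must equal $A(X)$.

By \eqref{eq:ratio}, a given set of level $0$ belongs to $\cM$ with probability at least
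\[
pN(0,0)\Bigl(1-p\sum_{u=-R}^RN(u,u)\Bigr)=\delta-\delta^2W+o(1).
\]
A given set of level $d\in L$ fails to belong to $\cB$ with probability at most
\[
p\sum_{(u,v)\in D,\ v-u=d}N(u,v).
\]
The sum of these bounds over $d\in L$ is $\delta\theta+o(1)$. Each layer involved has $(1-o(1))M_n$ sets. Therefore the expected size of $\cF$ is at least
\[
\bigl(|L|+\delta(1-\theta)-\delta^2W-o(1)\bigr)M_n=\Bigl(|L|+\frac{(1-\theta)^2}{4W}-o(1)\Bigr)M_n .
\]
Some choice of the centres attains this bound.
\end{proof}

For Theorem~\ref{thm:three} we must compare the numbers of added and removed sets in one interval. Let $m\ge2$ and $\mu=\lfloor m/2\rfloor$. For $B\subseteq[m]$ and $0\le d\le m$, define
\begin{align*}
\cS(B,d)&=\{X\subseteq[m]:|X|=\mu,\ |X\triangle B|=d\},\\
\cT(B,d)&=\{X\subseteq[m]:|X|\ne\mu,\ |X\triangle B|<d\}\\
&\qquad\cup\{X\subseteq[m]:|X|>\mu,\ |X\triangle B|=d\}.
\end{align*}
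Let $J(m)$ be the maximum of $|\cS(B,d)|-|\cT(B,d)|$ over all $B$ and $d$. Taking $|B|=\mu$ and $d=0$ shows that $J(m)\ge1$.

\begin{lemma}\label{lem:count}
There is an absolute constant $C$ such that $J(m)\le m^{C\log m}$ for all $m\ge2$.
\end{lemma}

\begin{proof}
Since $J(m)\le2^m$, we may assume that $m$ is large. Fix $B$ and $d$, and write $\cS=\cS(B,d)$ and $\cT=\cT(B,d)$. We have $|\cS|\le\binom md\le m^d$. It is therefore enough to show that, for a suitable absolute constant $C_0$, the inequalities $d>C_0\log m$ and $|\cS|>|\cT|$ cannot both hold. Suppose that they do.

Put $x=|B|$ and $y=m-x$. There are
\[
g(z)=\binom xz\binom y{d-z}
\]
sets at distance $d$ from $B$ that omit exactly $z$ elements of $B$, and they have size $x+d-2z$. As $\cS$ is nonempty, $|\cS|=g(a)$, where $x+d-2a=\mu$. Put
\[
b=d-a,\qquad a'=x-a=\mu-b,\qquad b'=y-b=m-\mu-a .
\]
The sets at distance $d-1$, $d-3$ or $d-5$ from $B$ have sizes of the opposite parity to $\mu$, so they all belong to $\cT$. The sets counted by $g(a-1)$ and $g(a-2)$ have size greater than $\mu$, so they belong to $\cT$ too. Consequently,
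\begin{equation}\label{eq:bad}
g(a)>\binom m{d-1}+\binom m{d-3}+\binom m{d-5}+g(a-1)+g(a-2).
\end{equation}

Suppose first that $d\ge2m/5$. For $d-4\le z\le d$ we have $\binom m{z-1}/\binom mz=z/(m-z+1)\ge0.66$. So the first three terms on the right of \eqref{eq:bad} sum to at least
\[
(0.66+0.66^3+0.66^5)\binom md>\binom md\ge g(a),
\]
a contradiction.

Hence $d<2m/5$, and so $a',b'\ge m/11$. Consider the ratios
\[
\rho_i=\frac{g(a+i+1)}{g(a+i)}=\frac{(a'-i)(b-i)}{(a+i+1)(b'+i+1)} .
\]
We claim that there is an absolute constant $\varepsilon>0$ such that $\rho_i\ge6/5$ for all $0\le i\le\varepsilon d$. Recall that $d$ is large.
\begin{itemize}
\item
Suppose that $a\le d/300$, and let $0\le i\le d/300$. Then $a'-i\ge m/12$, $b-i\ge d/2$, $a+i+1\le d/100$ and $b'+i+1\le m$. Thus $\rho_i\ge4$.
\item
Suppose that $a>d/300$. By \eqref{eq:bad} we have $\rho_{-1}>1$, that is, $(a'+1)(b+1)>ab'$. This gives $b+1>a/11$. So each of $a,b,a',b'$ is at least $d/4000$. If $\varepsilon$ is small enough, any two of the ratios $\rho_i$ with $-2\le i\le\varepsilon d$ then differ by a factor of at most $1.1$. If one of them were less than $6/5$, we would have $\rho_{-1},\rho_{-2}<4/3$. This would give
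\[
g(a-1)+g(a-2)>\Bigl(\frac34+\frac9{16}\Bigr)g(a)>g(a),
\]
contrary to \eqref{eq:bad}.
\end{itemize}
The claim follows. If $C_0$ is large enough, it yields
\[
\binom md=\sum_zg(z)\ge(6/5)^{\varepsilon d}g(a)\ge m\,g(a).
\]
But then $\binom m{d-1}\ge\frac1m\binom md\ge g(a)$, which again contradicts \eqref{eq:bad}.
\end{proof}

\noindent\textbf{Remark.} The lemma is sharp up to the value of $C$. For $d=\lfloor\frac12\log m\rfloor$ and $|B|=\mu-d$ we have
\[
|\cS(B,d)|\ge\frac{(m/2)^d}{d!}=m^{\Omega(\log m)},\qquad |\cT(B,d)|\le2\binom m{d-1}=o(|\cS(B,d)|).
\]

\vskip0.2truecm

For $\cF\subseteq2^{[n]}$ and $A\subseteq B$, the \emph{Lubell function}
\[
\lambda_\cF(A,B)=\sum_{X\in\cF\cap[A,B]}\binom{|B\setminus A|}{|X\setminus A|}^{-1}
\]
is the expected number of members of $\cF$ on a uniformly random maximal chain of $[A,B]$. The next lemma is an instance of the chain partition method of Griggs, Li and Lu \cite{GLL}. Its second part is the gluing argument of Griggs and Li \cite{GLi}. We include the short proof.

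\begin{lemma}\label{lem:lubell}
Let $\cF\subseteq2^{[n]}$ and $\omega,\omega_1,\omega_2\ge1$.

(i) If $|\cF|>\omega M_n$, then $\lambda_\cF(A,B)>\omega$ for some $A\subsetneq B$ in $\cF$.

(ii) If $\lambda_\cF(A,B)>\omega_1+\omega_2$, then there is $X\in\cF$ with $A\subsetneq X\subsetneq B$, $\lambda_\cF(A,X)>\omega_1$ and $\lambda_\cF(X,B)>\omega_2$.
\end{lemma}

\begin{proof}
For (i), note that $\lambda_\cF(\emptyset,[n])\ge|\cF|/M_n>\omega$. Condition on the smallest member $A$ and the largest member $B$ of $\cF$ on a random maximal chain, when they exist. The part of the chain between them is then uniformly distributed. So some such pair has $\lambda_\cF(A,B)>\omega$, and $A\ne B$ because $\omega\ge1$.

For (ii), let $\cG$ consist of those $X\in\cF\cap[A,B]$ with $\lambda_\cF(A,X)\le\omega_1$. Conditioning on the largest member of $\cG$ on a random maximal chain of $[A,B]$ shows that $\lambda_\cG(A,B)\le\omega_1$. Hence $\lambda_{\cF\setminus\cG}(A,B)>\omega_2$. Conditioning on the smallest member of $\cF\setminus\cG$ on the chain gives a set $X\in(\cF\setminus\cG)\cap[A,B]$ with $\lambda_\cF(X,B)>\omega_2$. It differs from $A$ and $B$ because $\omega_1,\omega_2\ge1$.
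\end{proof}

\section{Proofs}\label{sec:proofs}

We first derive the lower bounds from Lemma~\ref{lem:balls}. The only upper bound that we have to prove is the one in Theorem~\ref{thm:sp}, and it comes last.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Delta$ be the difference between the largest and smallest elements of $L\cup\{0\}$. Apply Lemma~\ref{lem:balls} with $R=|P|\Delta+1$, and suppose that the resulting family $\cF$ contains a copy of $P$.

Comparable members of $\cF$ differ in at most $\Delta$ elements. Since $P$ is connected, any two sets of the copy differ in at most $R$ elements. By (c), all sets of the copy that lie in $\cM$ have the same centre $A$. If there are no such sets, let $A$ be any centre; one exists because $|\cF|>|L|M_n$. By (a) and (b), the whole copy lies in the $(L,D)$-model defined by $A$, a contradiction. The argument is identical for induced copies.
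\end{proof}

\vskip0.3truecm

We turn to complete three-level posets. We show that the conclusion of Theorem~\ref{thm:three} holds whenever $j\ge J(m)$. The theorem then follows from Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We first check that $e(K_{r,s,t})\le m+f$. Take an interval $[S,T]$ of dimension $m$ near the middle of a large Boolean lattice. As the bottom of $K_{r,s,t}$, use $S$ if $r=1$, and $r$ subsets of $S$ of size $|S|-1$ otherwise. Choose the top dually. At least $2^m-(2-f)\ge s$ sets of $[S,T]$ remain for the middle. This copy lies in $m+f+1$ consecutive layers.

Now let $\mu=\lfloor m/2\rfloor$, and call $-\mu,\dots,m-\mu$ the \emph{core levels}. Let $L$ consist of the nonzero core levels, together with $-\mu-1$ if $r\ge2$, and $m-\mu+1$ if $t\ge2$. Then $|L|=m+f$. Let $D$ be the set of types $(u,v)$ such that $v-u$ is a nonzero core level and
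\[
\text{either}\quad -m\le u+v<0,\qquad\text{or}\quad u+v=0\ \text{ and }\ v-u>0 .
\]
To see that $D$ is light, take $\alpha=K^{m+1}$ and $\beta=K^{m-1}$ with $K>|D|+1$. Then
\[
\alpha^u\beta^v=K^{m(u+v)-(v-u)}\le K^{-1}\qquad\text{for all }(u,v)\in D,
\]
because $v-u\ge-\mu\ge1-m$. Let $\cF$ be given by Lemma~\ref{lem:balls} with $R=m$.

We claim that every interval $[S,T]$ contained in the core levels satisfies
\begin{equation}\label{eq:interval}
|\cF\cap[S,T]|\le2^m-\binom m\mu+J(m).
\end{equation}
By enlarging the interval, we may assume that $S$ has level $-\mu$ and $T$ has level $m-\mu$. Identify $T\setminus S$ with $[m]$, and $X\in[S,T]$ with $X\setminus S$. The sets of level $0$ then correspond to the $\mu$-subsets of $[m]$.

If the interval contains no set of $\cM$, then \eqref{eq:interval} is clear. Otherwise, by (c), all its sets from $\cM$ have a common centre $A$. Let $B=A\cap(T\setminus S)$. On the interval, $|X\triangle A|$ and $|(X\setminus S)\triangle B|$ differ by a constant. Hence there is an integer $d$ such that the type $(u,v)$ of each $X\in[S,T]$ with respect to $A$ satisfies
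\[
u+v=|(X\setminus S)\triangle B|-d .
\]
Since the interval contains a set of type $(0,0)$, we have $0\le d\le m$.

The members of $\cF$ of level $0$ in the interval therefore correspond to sets in $\cS(B,d)$. The sets corresponding to $\cT(B,d)$ have their types in $D$, so by (a) they are not in $\cF$. This gives
\[
|\cF\cap[S,T]|\le2^m-\binom m\mu-|\cT(B,d)|+|\cS(B,d)|,
\]
and \eqref{eq:interval} follows.

Suppose that $\cF$ contains a copy of $K_{r,s,t}$. Let $S$ be the union of its $r$ bottom sets and $T$ the intersection of its $t$ top sets. The union of two distinct sets is larger than the smaller of them, and their intersection is smaller than the larger of them. So, by the choice of $L$, the interval $[S,T]$ lies in the core levels.

This interval contains the $s$ middle sets of the copy. It also contains the bottom set if $r=1$, and the top set if $t=1$. Thus it contains at least
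\[
s-f+2=2^m-\binom m\mu+j+1
\]
members of $\cF$. If $j\ge J(m)$, this contradicts \eqref{eq:interval}. Hence $\cF$ is $K_{r,s,t}$-free, and $\lpi(K_{r,s,t})>|L|=m+f$.
\end{proof}

\noindent\textbf{Remark.} Direct inspection gives $J(2)=1$ and $J(3)=J(4)=2$. For example, the gap with $m=4$ is $10\le s-f\le14$, and the conjecture fails for $11\le s-f\le14$.

\vskip0.3truecm

For graded posets we make $\beta$ much larger than $\alpha$. Below the added sets we can then afford to remove everything that would change the trace outside the centre.

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Taking complements shows that $P$ and its dual have the same value of $La$. So we may assume that some cycle has a unique vertex $w$ of largest rank, say $\rho+1$. Let
\begin{align*}
L&=\{1-\rho,\dots,h-\rho\}\setminus\{0\},\\
D&=\{(-1,0)\}\cup\{(u,v):u\ge0,\ v<0,\ u-v\le\rho-1\}.
\end{align*}
Then $|L|=h-1$, and $D$ is light, with $\alpha=2$ and $\beta$ large. Let $\cF$ be given by Lemma~\ref{lem:balls} with $R=h$. The constant $c$ in the lemma depends only on $h$ and $\rho<h$, so it suffices to show that $\cF$ is $P$-free.

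Suppose that $(F_x)_{x\in P}$ is a copy of $P$ in $\cF$. The family lies in $h$ consecutive layers, and every element of $P$ is in a chain of size $h$. So an element of rank $i$ is mapped to level $i-\rho$. In particular, the elements of rank $\rho$ are mapped into $\cM$.

Let $z$ have rank at most $\rho$. Choose $y\ge z$ of rank $\rho$, and put $A_z=A(F_y)$. If $y'$ is another choice, then $F_y$ and $F_{y'}$ both contain $F_z$, so $|F_y\setminus F_{y'}|\le\rho-1$. By (c), $A_z$ does not depend on the choice of $y$.

As $F_z\subseteq F_y$, the type $(u,v)$ of $F_z$ with respect to $A_z$ satisfies $u\ge0\ge v$ and $u-v\le\rho-1$. This type is not in $D$, so $v=0$. In other words,
\[
F_z\setminus A_z=F_y\setminus A_z .
\]
Two comparable elements of rank at most $\rho$ lie below a common element $y$ of rank $\rho$. So they have the same pair $(A_z,\,F_z\setminus A_z)$.

Deleting $w$ from the cycle leaves a path whose vertices all have rank at most $\rho$. It joins two distinct elements $y,y'$ covered by $w$. The pair above is constant along this path. Hence $F_y$ and $F_{y'}$ have the same centre $A$, and $F_y\setminus A=F_{y'}\setminus A$. These are distinct $k$-subsets of the $(k+1)$-set $F_w$, so $F_w=F_y\cup F_{y'}$. But then $F_w$ has type $(-1,0)\in D$ with respect to $A$, contrary to (a).
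\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tree}]
For trees, apply Theorem~\ref{thm:bukh} and its induced version \cite{BJ}. Now suppose that the Hasse diagram has a cycle. Since $La^*(n,P)\ge La(n,P)$, it is enough to verify the hypothesis of Theorem~\ref{thm:graded}.

Let $\rho+1$ be the least integer such that the elements of rank at most $\rho+1$ span a cycle. Let $H$ be the forest spanned by the elements of rank at most $\rho$. It suffices to find an element of rank $\rho+1$ that covers two elements in the same component of $H$.

If $P$ has a least element, then $H$ is connected. Any vertex of rank $\rho+1$ on a cycle spanned by the elements of rank at most $\rho+1$ will do. The case of a greatest element is dual.

Suppose that $P$ is planar. Let $x,y,z$ be elements of rank $\rho$, in this order from left to right. A saturated chain from $y$ down to rank $1$ separates $x$ from $z$ in the strip containing $H$. So if $x$ and $z$ are in the same component of $H$, then so is $y$. Thus the components of $H$ meet rank $\rho$ in blocks of consecutive elements.

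Contract each component of $H$ to a single vertex. Together with the elements of rank $\rho+1$, we obtain a bipartite multigraph drawn on two parallel lines without crossings. It contains a cycle, because $H$ is a forest. A simple graph with such a drawing has no cycle. So there are two parallel edges, as required.
\end{proof}

\vskip0.3truecm

It remains to treat series--parallel posets. The upper bound extends the argument used for harps in \cite{GLL}.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Let $P$ come from a network with $q$ edges, and put $h=h(P)$. Fix a way of building the network by series and parallel compositions. For each network $N$ that occurs in it, let $q(N)$ be its number of edges before subdivision. Let $\ell(N)$ be the largest number of edges on a directed path of $N$ after subdivision. Define
\[
\omega(N)=
\begin{cases}
\ell(N)&\text{if the longest path is unique},\\[2pt]
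\ell(N)+\dfrac{q(N)-1}{q}&\text{otherwise}.
\end{cases}
\]

We prove the following claim by induction on $q(N)$.
\begin{quote}
If $A\subsetneq B$ belong to a family $\cF$ and $\lambda_\cF(A,B)>\omega(N)$, then $\cF$ contains a copy of the subdivided network $N$ with source $A$ and sink $B$.
\end{quote}

\begin{itemize}
\item
Suppose that $N$ is a single subdivided edge. Some maximal chain of $[A,B]$ contains at least $\ell(N)+1$ members of $\cF$, including $A$ and $B$. This gives the copy.
\item
Suppose that $N$ is the series composition of $N_1$ and $N_2$. Then $\omega(N)\ge\omega(N_1)+\omega(N_2)$. Take $X$ from Lemma~\ref{lem:lubell}(ii), and apply the induction hypothesis in $[A,X]$ and in $[X,B]$. The two copies share only the set $X$.
\item
Suppose that $N$ is the parallel composition of $N_1$ and $N_2$, where $\ell(N_1)\ge\ell(N_2)$. Then $\omega(N)\ge\omega(N_1)$. We also have
\[
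\omega(N)\ge\ell(N_2)+\frac{q(N_2)}q\ge\omega(N_2)+\frac1q .
\]
The first inequality follows from $\ell(N)\ge\ell(N_2)+1$ if $\ell(N_1)>\ell(N_2)$, and from the second line of the definition of $\omega$ if $\ell(N_1)=\ell(N_2)$.

By induction, there is a copy of $N_1$ from $A$ to $B$. In particular, $b:=|B\setminus A|\ge4q^2$. This copy is a union of at most $q$ chains, so it has at most $q$ sets of each size. Removing from $\cF$ the sets of the copy other than $A$ and $B$ therefore decreases $\lambda_\cF(A,B)$ by at most
\[
q\sum_{i=1}^{b-1}\binom bi^{-1}\le q\Bigl(\frac2b+\frac{2(b-3)}{b(b-1)}\Bigr)\le\frac{4q}b\le\frac1q .
\]
By induction again, the remaining family contains a copy of $N_2$ from $A$ to $B$.
\end{itemize}
This proves the claim.

Now let $N$ be the whole network, so that $\ell(N)=h-1$ and $\omega(N)<h$. The family $2^{[h-1]}$ has Lubell function $h$, so it contains $P$. Hence $e(P)=h-1$.

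If $P$ has a unique longest chain, then $\omega(N)=h-1$. The claim and Lemma~\ref{lem:lubell}(i) give $La(n,P)\le(h-1)M_n$, so Conjecture~\ref{conj:main} holds for $P$.

Otherwise, take two distinct longest chains of $P$. Let $P'$ be their union, with the order generated by the relations within each chain. An element common to both chains has the same position in each, so $P'$ is graded of height $h$. The two chains have the same least element and the same greatest element. Where they first meet again after separating, they close a cycle with a unique vertex of largest rank. Every $P'$-free family is $P$-free. Theorem~\ref{thm:graded} therefore gives
\[
\lpi(P)\ge\lpi(P')>h-1=e(P).\qedhere
\]
\end{proof}

\end{document}
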